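# Which Fragments of LTL Are as Easy to Synthesize as GR(1)?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthesis from Generalized Reactivity(1) specifications takes singly exponential time, whereas synthesis from full LTL takes doubly exponential time. The fragments in between have been studied one at a time. We show that their complexity is governed by the size of the canonical chain of co-Büchi automata (COCOA). First, we give an algorithm that solves a game with an LTL objective $\varphi$ in time polynomial in the arena, in $2^{|\varphi|}$, and in the size of the *smallest* deterministic parity automaton for $\varphi$. It computes the COCOA within the same bound. Second, we classify all LTL fragments with polynomially many natural colors. Under the non-uniform exponential time hypothesis, assume-guarantee synthesis for such a fragment takes singly exponential time if and only if its COCOA have singly exponential size. In that case our algorithm achieves the bound. Third, deterministic automata cannot replace COCOA in this classification: some tractable fragments need doubly exponential deterministic parity automata.

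## 1 Introduction

In reactive synthesis, a controller is obtained by solving a game between a system and its environment. When the objective is given in linear temporal logic (LTL), deciding the winner is 2EXPTIME-complete [20]. Alur and La Torre [2] therefore looked for cheaper fragments, and Generalized Reactivity(1), or GR(1), became the most successful one [19]. Its objectives have the form $\alpha\to\gamma$, where the assumption $\alpha$ and the guarantee $\gamma$ are conjunctions of recurrence conditions. Extensions followed [3,10], each with its own syntax and its own algorithm.

Ehlers and Khalimov [12] asked for a single method whose cost grows gradually as a specification moves from GR(1) toward full LTL. They based it on the canonical chain of good-for-games co-Büchi automata (COCOA) of Ehlers and Schewe [14], and it performs well in experiments. However, it begins by determinizing the formula, and that step can dominate even when the chain is small. Their later direct translation [13] avoids the detour, but its running-time guarantee is the doubly exponential worst-case bound. This leaves two questions. Can one algorithm be fast on *every* formula that has a small automaton? And could a fragment be easy for a reason that has nothing to do with small automata?

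This paper answers the first question positively (Theorem 1). Our algorithm runs in time polynomial in the arena, in $2^{|\varphi|}$, and in the size of the smallest deterministic parity automaton for $\varphi$. It is not given that automaton and does not construct it. So every LTL fragment with singly exponential deterministic parity automata has singly exponential synthesis, by the same algorithm and regardless of how its formulas are written. A second bound on the running time depends only on the COCOA.

We answer the second question negatively for assume-guarantee synthesis (Theorem 2). Take any set of LTL formulas that is closed under renaming and has polynomially many natural colors, and draw $\alpha$ and $\gamma$ from it. If its COCOA are singly exponential, our algorithm solves the games $\alpha\to\gamma$ in singly exponential time. Otherwise no algorithm does, unless 3-SAT has subexponential circuits for infinitely many input sizes. The condition on colors holds, for instance, for Boolean combinations of arbitrary formulas that define deterministic Büchi or co-Büchi languages.

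Good-for-games automata are essential for this classification (Theorem 3). They were known to be exponentially more succinct than deterministic automata [17], even on LTL-definable languages [16], while the translation from LTL remains doubly exponential in the worst case [4]. We give formulas of size $O(k)$ whose COCOA have $2^{O(k)}$ states and whose deterministic parity automata need $2^{2^{\Omega(k)}}$ states.

The algorithm builds on several earlier ideas. The passage from one level of the chain to the next comes from [13], and our graphs are the floating automata of [11]. We arrange them in a tree, as in the alternating cycle decomposition [7]. The result is a layered automaton in the sense of Casares, Löding and Walukiewicz [8], who minimize such automata starting from deterministic or layered ones. Our strategy for resolving choices follows [8,17]. The new step is to reach this tree from the formula without a large intermediate object. We use the backward determinism of the LTL tableau [6] and start each subset construction after a suitable synchronizing word. It then yields a minimal graph directly, as in Brzozowski's algorithm [5] and in Fischer covers of sofic shifts [18]. The same synchronizing words let us embed satisfiability into an arbitrary formula with a large chain.

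## 2 Preliminaries

### Automata and natural colors

Fix an LTL formula $\varphi$ with $n=|\varphi|$ subformulas. Let $\Sigma$ be the set of valuations of its propositions, and let $L\subseteq\Sigma^\omega$ be its language. Automata have transition-based min-even acceptance. We write $P$ for the least number of states of a deterministic parity automaton for $L$.

A word *has parity* $i$ if it is in $L$ and $i$ is even, or it is outside $L$ and $i$ is odd. Let $J$ be an infinite set of positions of a word. An *injection at $J$* inserts, at each position in $J$, a possibly empty finite word that preserves the suffix language of $L$ at that position. Following [13,14], let $L_0=\Sigma^\omega$ and

$$L_i=\{w\in L_{i-1}\mid \text{for every }J\text{, some injection into }w\text{ at }J\text{ is in }L_{i-1}\text{ and has parity }i\}.$$

In particular, $L_i$ contains all words of $L_{i-1}$ that have parity $i$. The *natural color* of $w$ is the largest $i$ with $w\in L_i$. We use the following known facts.

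- There is a largest $d=d(\varphi)$ with $L_d\ne\emptyset$. It is at most the largest color of any deterministic parity automaton for $L$, so $d=O(2^nP)$. Every word has the parity of its natural color [14].
- Each $L_i$ has a canonical minimal good-for-games co-Büchi automaton $\mathcal A^i$, computable in polynomial time from any good-for-games co-Büchi automaton for $L_i$. Its accepting transitions are deterministic, and all states reached on the same prefix have the same language [1,14].

The COCOA of $\varphi$ is $\mathcal A^1,\dots,\mathcal A^d$. Let $N=N(\varphi)$ be the largest number of states of these automata, with $N=1$ if $d=0$.

### Types

The *type* of an infinite word is the set of subformulas of $\varphi$ that it satisfies. Let $T$ be the set of types that occur. The type of $xw$ depends only on the finite word $x$ and on the type $t$ of $w$, and we denote it by $x\cdot t$. We write $x\equiv y$ if $x$ and $y$ act identically on $T$.

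A set of types is *fair* if, for each subformula $\psi\,\mathsf U\,\chi$, it has a member that contains $\chi$ or omits $\psi\,\mathsf U\,\chi$. The following facts about LTL and its tableau are standard (see [6,22] for the tableau).

- **(T1)** The set $T$ and the action of letters are computable in time $2^{O(n)}$. Every type is the type of a word $xy^\omega$ with $|xy|\le 2^{O(n)}$.
- **(T2)** Suppose $t_j=a_j\cdot t_{j+1}$ for all $j$. Then $t_0,t_1,\dots$ are the types of the suffixes of $a_0a_1\dots$ if and only if the types occurring infinitely often form a fair set.
- **(T3)** LTL cannot count: $x^{k+1}\equiv x^k$ for large $k$. Hence a word that permutes a set of types fixes it pointwise.

### Games

An arena $G$ is a finite graph with an initial vertex. At each vertex, the environment selects one of the available inputs. The system then selects one of the edges available for that input. There is always at least one option. Edges carry letters, and the system wins if the resulting word satisfies the objective. The size $|G|$ is the number of edges. Up to naming choices by fresh propositions and removing dead ends, these are the games of [12].

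Parity games can be solved, with positional winning strategies, in polynomial time. This is a result of OpenAI; see [9, Theorem 1] for a proof.

### Graphs and traces

A *graph* is finite and directed, with edges labelled by letters. It is *deterministic* if each vertex has at most one successor per letter. For a graph $H$ that is not an arena, $|H|$ counts vertices.

For a vertex or vertex set $S$, let $Sx$ be the set of endpoints of $x$-labelled paths from $S$. We say that $S$ *reads* $x$ if $Sx\neq\emptyset$. A *loop at $b$* is the label of a possibly empty path from $b$ to $b$. A *component* is a maximal strongly connected subgraph with at least one edge. An infinite path in a strongly connected graph is *generic* if it contains every finite path infinitely often.

Put $R(u)=\{t\in T\mid\varphi\in u\cdot t\}$. Two prefixes have the same suffix language exactly when these sets agree. The sets $R(u)$ form a deterministic graph $\mathcal R$ with $Ra=\{t\mid a\cdot t\in R\}$. It is computable in time polynomial in $2^n$ and $|\mathcal R|$.

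For a deterministic graph $D$, a *graph over $D$* is a graph $H$ with a label-preserving homomorphism to $D$. From now on our graphs are over $\mathcal R$, and homomorphisms between them respect this. A path of $D$ *lifts* to $H$ if it is the image of a path of $H$. The *traces* and the *language* of $H$ are

$$\mathrm{Tr}_D(H)=\{(q,x)\mid\text{some vertex over }q\text{ reads }x\},$$

$$L(H)=\{uw\mid w\text{ labels an infinite path from a vertex over }R(u)\}.$$

We omit the subscript when $D=\mathcal R$. An infinite path that starts over $R(u)$ and has label $w$ stands for the word $uw$. The choice of $u$ affects neither its parity nor its membership in any $L(H)$.

**Lemma 1.** *Let $C$ and $H$ be graphs over $D$.*

*(a) If $\mathrm{Tr}_D(C)\subseteq \mathrm{Tr}_D(H)$, then every infinite path of $D$ that lifts to $C$ lifts to $H$. Hence $L(C)\subseteq L(H)$.*

*(b) Let $C$ be strongly connected, and suppose that the image of a generic path of $C$ has a suffix that lifts to $H$. Then $\mathrm{Tr}_D(C)\subseteq\mathrm{Tr}_D(H')$ for the component $H'$ in which the lift ends. In particular, if a generic path of $C$ is in $L(H)$, then $L(C)\subseteq L(H)$.*

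*Proof.* Part (a) is König's lemma. For (b), every suffix of a generic path contains all finite paths of $C$. ∎

## 3 Reading the Chain off the Tableau

This section shows how to obtain a level of the chain from the previous one, and how to determinize it without waste.

### Fair components

The product $H\times T$ has an $a$-edge from $(h,t)$ to $(h',t')$ if $H$ has an $a$-edge from $h$ to $h'$ and $t=a\cdot t'$. Call $(h,t)$ *positive* if $h$ lies over a set $R$ with $t\in R$. Both ends of an edge are positive or both are not. A component of $H\times T$ is *$i$-fair* if its types form a fair set and its vertices are positive exactly when $i$ is even.

The next lemma is the level step of [13], stated for types.

**Lemma 2.**

*(a) A path that visits every vertex of an $i$-fair component infinitely often has parity $i$.*

*(b) Every infinite path of $H$ with parity $i$ has a suffix that lifts to an $i$-fair component.*

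*(c) If $L(H)=L_{i-1}$ and $U$ is the union of the $i$-fair components, then $L(U)=L_i$.*

*Proof.* Parts (a) and (b) are the two directions of (T2).

For (c), let $w\in L(U)\subseteq L_{i-1}$ and fix $J$. A suffix of $w$ follows an $i$-fair component. At every late position of $J$, insert a loop through all vertices of that component. The result is in $L_{i-1}$ and has parity $i$ by (a). So $w\in L_i$.

Now let $w\notin L(U)$. By König's lemma, $w$ splits into finite factors none of which, paired with the suffix language at its start, is a trace of $U$. Let $J$ consist of their boundaries. Every injection at $J$ preserves these non-traces and so stays outside $L(U)$. By (b), it is not a word of $L_{i-1}$ with parity $i$. So $w\notin L_i$. ∎

### Stable loops

Let $D$ be deterministic and $r\ge0$. In the iterated product $D\times T^r$, a word $x$ leads from $(q,\bar t)$ to $(q',\bar t')$ exactly when

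$$q'=qx\quad\text{and}\quad\bar t=x\cdot\bar t'.\tag{1}$$

If both vertices belong to one component, the path stays in it.

Let $C$ be a component of $D\times T^r$, and let $b\in C$ lie over $q$. A nonempty loop $g$ at $b$ is *stable* if every loop at $b$ acts injectively on $g\cdot T$. If $g$ is stable and $y$ is a loop at $b$, then $gy$ is stable, because $gy\cdot T\subseteq g\cdot T$.

**Lemma 3.** *A stable loop at $b$ can be computed in time polynomial in $|C|$ and $2^n$. Every stable loop $g$ at $b$ has the following properties.*

*(a) $gxg\equiv g$ for every loop $x$ at $b$.*

*(b) Suppose that, in a component $C'$ of some $D\times T^{r'}$, a vertex $b'$ over $q$ reads $g$. Then $g$ is a loop at $b'$, and $\mathrm{Tr}_D(C)\subseteq\mathrm{Tr}_D(C')$.*

*(c) If moreover $C'=C$, then $b'=b$.*

*Proof.* Start with a shortest nonempty loop $y$. While some loop $x$ at $b$ maps two types of $y\cdot T$ to the same type, replace $y$ by $xy$. Such an $x$ is found by a path search in $C\times T^2$. Each replacement decreases $|y\cdot T|$, so at most $|T|$ replacements occur.

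Put $I=g\cdot T$. For a loop $x$ at $b$, the word $gx$ maps $I$ injectively into $I$. By (T3) it fixes $I$ pointwise. This proves (a).

In (b), write $b'=(q,\bar t')$. By (1), the entries of $\bar t'$ lie in $I$. Hence $gx$ is a loop at $b'$ for every loop $x$ at $b$, including the empty one. Every path of $C$ is part of a closed path at $b$, and $D$ is deterministic. The inclusion of traces follows.

In (c), let $x$ lead from $b=(q,\bar t)$ to $b'$, and let $y$ lead back. Then $xgy$ is a loop at $b$, so $(gx)(gy)$ fixes $I$ pointwise. Both factors map $I$ into $I$. They therefore permute $I$, and by (T3) they fix it pointwise. Thus $\bar t=g\cdot\bar t=gx\cdot\bar t'=\bar t'$. ∎

### Determinization

Choose a vertex $b\in C$ and a stable loop $g$ at $b$, and put $S=bg$. Let $\mathrm{Det}(C)$ be the subset construction of $C$ started from $S$: its vertices are the nonempty sets $Sx\subseteq C$. This is a deterministic graph over $D$. Since $b\in S$ and $C$ is strongly connected, it has the same traces as $C$.

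A *covering* is a surjective homomorphism $f$ between deterministic graphs such that $e$ and $f(e)$ always read the same words.

**Lemma 4.** *Let $C$ be an $i$-fair component of $D\times T$ whose trace set over $D$ is maximal among the $i$-fair components. Let $E$ be a strongly connected deterministic graph over $D$. Suppose that $\mathrm{Tr}_D(C)\subseteq\mathrm{Tr}_D(E)$ and that $E$ has a generic path of parity $i$. Then $\mathrm{Tr}_D(E)=\mathrm{Tr}_D(C)$, and there is a covering $E\to\mathrm{Det}(C)$.*

*Proof.* By Lemmas 2(b) and 1(b), the traces of $E$ are contained in those of some $i$-fair component. Maximality of $C$ gives the equality.

Some vertex $e$ of $E$ over $q$ reads every word that $b$ reads. Suppose not, and let $X$ be the set of all vertices of $E$ over $q$. Pick a member of $X$ and a word that $b$ reads but this member does not. Extend the word to a loop $x$ at $b$. The set $Xx$ again lies over $q$, and it is smaller than $X$ because $E$ is deterministic. Repeating this yields a loop at $b$ that no vertex of $E$ over $q$ reads, a contradiction.

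It follows that $eg$ reads every word that $S$ reads. Conversely, if $eg$ reads $x$, then $(q,gx)$ is a trace of $C$. Its path starts at $b$ by Lemma 3(c), so $S$ reads $x$.

Next, distinct vertices $S',S''$ of $\mathrm{Det}(C)$ over the same vertex of $D$ read different words. Say $z\in S'\setminus S''$, and let $w$ lead from $z$ to $b$. Then $S'$ reads $wg$. A path from $S''$ reading $wg$ would be at $b$ after $w$, by Lemma 3(c). By (1) it would start at $z$, which is impossible.

Therefore $egx\mapsto Sx$ is well defined. It is defined on all of $E$ by strong connectivity, and it is a covering. ∎

## 4 Solving LTL Games Using a Tree of Components

### The tree

We build a tree whose nodes are deterministic graphs. The root, at depth $0$, is $\mathcal R$. The children of a node $D$ at depth $i-1$ are obtained in three steps.

1. Compute the $i$-fair components of $D\times T$, with a vertex and a stable loop for each.
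2. Keep one component for each maximal trace set over $D$.
3. For each kept component $C$, create the child $\mathrm{Det}(C)$.

By Lemma 3(b), inclusion of trace sets is decided by testing the single trace $(q,g)$. Let $K=K(\varphi)$ be the total number of vertices in all nodes. The construction takes time polynomial in $2^n$ and $K$.

By Lemmas 1(a) and 2(c), the nodes at depth $i$ together have language $L_i$. So the tree has depth $d$.

*Example.* Consider $\bigwedge_{i\le m}\mathsf{GF}a_i\to\bigwedge_{j\le k}\mathsf{GF}g_j$ over distinct propositions. Every node has one vertex. The root has $k$ children, and the $j$-th reads the letters satisfying $\neg g_j$. That child has $m$ children, and the $i$-th reads the letters satisfying $\neg g_j\wedge\neg a_i$. The leaves correspond to the states of the optimized COCOA product of [12].

**Lemma 5.** $K\le(d+1)\cdot\min\{P,\,(dN)^{2d}\}$, *where* $0^0=1$.

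*Proof.* We bound the number of vertices at each depth.

*The bound $P$.* Let $\mathcal P$ be a smallest deterministic parity automaton for $L$. We assign to each node $D$ a subgraph $E_D$ of $\mathcal P$ with a covering $E_D\to D$, so that nodes of equal depth receive vertex-disjoint subgraphs. The root receives $\mathcal P$.

Let $D$ have depth $i-1$. Call a strongly connected subgraph of $E_D$ *good* if it has an edge and its least color is congruent to $i$ modulo $2$. The union of two good subgraphs with a common vertex is good. Hence the maximal good subgraphs are vertex-disjoint.

Consider a child $\mathrm{Det}(C)$ and a generic path of $C$. Its image in $D$ lifts to $E_D$ through the covering. The lift has parity $i$, so it ends in a maximal good subgraph $E$. By Lemma 1(b), $\mathrm{Tr}_D(C)\subseteq\mathrm{Tr}_D(E)$. Generic paths of $E$ have parity $i$, so Lemma 4 applies, and we assign $E$ to this child. Different children have different trace sets and therefore receive different subgraphs.

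*The bound $(dN)^{2d}$.* Each $L_e$ has at most $N$ suffix languages, and together these determine the suffix languages of $L$. So $|\mathcal R|\le N^d$. It suffices to show that the children of a node $D$ have at most $dN|D|$ vertices in total.

For $1\le e\le d$, define a deterministic graph $D_e$ over $D$. Its vertices are the pairs $(q,p)$ such that, for some word $u$, the vertex $q\in D$ lies over $R(u)$ and $\mathcal A^e$ can reach the state $p$ on $u$. Its edges follow edges of $D$ and accepting transitions of $\mathcal A^e$. By Lemma 2(c), membership in $L_e$ depends on a prefix $u$ only through $R(u)$. Hence $L(D_e)\subseteq L_e$. Also, every path of $D$ that is in $L_e$ has a suffix that lifts to $D_e$.

Consider a child $\mathrm{Det}(C)$ at depth $i$, and let $e$ be the natural color of a generic path of $C$. Then $e\ge i$ and $e\equiv i\pmod 2$. By Lemma 1(b), $\mathrm{Tr}_D(C)\subseteq\mathrm{Tr}_D(E)$ for some component $E$ of $D_e$. A generic path of $E$ lies in $L_e$. It does not lie in $L_{e+1}$, since otherwise Lemma 1 gives $L(C)\subseteq L(E)\subseteq L_{e+1}$. So it has parity $i$, and Lemma 4 gives $|\mathrm{Det}(C)|\le|E|$. Different children again yield different pairs $(e,E)$. ∎

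### The token game

Two players, a proponent and an opponent, move tokens on the tree while a word is read. Token $0$ starts on $R(\varepsilon)$ and follows $\mathcal R$. For $l\ge1$, token $l$ sits in a child of the node of token $l-1$, on a vertex over the position of token $l-1$. It is absent if token $l-1$ is absent or no such vertex exists. The proponent owns the even tokens, and the opponent owns the odd ones.

On reading a letter, let $e$ be the largest index whose token can follow an edge with that letter. Tokens $0,\dots,e$ follow their edges, and color $e$ is emitted. The owners then place tokens $e+1,e+2,\dots$ anew, in this order. The initial placement is made in the same way.

The *oldest-path strategy* places token $l$ as follows. Consider the path that token $l-1$ has traveled since it was last placed. Take its longest suffix that lifts to a child, and put token $l$ at the end of such a lift.

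**Lemma 6.** *Let $e$ be the least color emitted infinitely often. If token $e+1$ is placed by the oldest-path strategy, then the word has parity $e$.*

*Proof.* From some time on, token $e$ follows an infinite path in one node $D$. Suppose that the word has parity $e+1$. By Lemmas 2(b) and 1(a), this path lifts to a child of $D$ from some time $\tau$ on. Every later placement therefore puts token $e+1$ on a lift that began no later than $\tau$.

The children are deterministic, so only finitely many lifts start at time $\tau$. Once the token falls off such a lift, that lift has ended and is never chosen again. Hence the token is placed only finitely often, and color $e$ is emitted only finitely often. This is a contradiction. ∎

**Lemma 7.** *For every deterministic graph $F$, the language $L(F)$ has a good-for-games co-Büchi automaton with $|\mathcal R|+|F|$ states.*

*Proof.* The states are the vertices of $\mathcal R$ and $F$, and $R(\varepsilon)$ is initial. The edges of $F$ are the accepting transitions. A state over $R$ with no accepting $a$-transition has rejecting $a$-transitions to all states over $Ra$. Every accepted word is in $L(F)$. The argument of Lemma 6 shows that the oldest-path strategy accepts every word of $L(F)$. ∎

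This gives our first main result.

**Theorem 1.** *Let $K(\varphi)\le(d+1)\min\{P,(dN)^{2d}\}$ be as above.*

*(a) The COCOA of $\varphi$ is computable in time polynomial in $2^{|\varphi|}$ and $K(\varphi)$.*

*(b) A game $G$ with objective $\varphi$ is solvable in time polynomial in $2^{|\varphi|}$, $K(\varphi)$ and $|G|$. If the system wins, a sequential circuit implementing a winning strategy is computable within the same bound.*

*(c) A game $G$ with objective $\alpha\to\gamma$ is solvable in time polynomial in $2^{|\alpha|+|\gamma|}$, $K(\alpha)$, $K(\gamma)$, $(d(\alpha)+d(\gamma)+2)!$ and $|G|$.*

*In particular, the bounds in (a) and (b) are polynomial in $2^{|\varphi|}$, $P$ and $|G|$.*

*Proof.* For (a), apply Lemma 7 to the union of the nodes at depth $i$, and minimize the result using [1].

For (b), play $G$ and the token game together, with the system as proponent. This is a parity game of size polynomial in $|G|$ and $K$. The winner of $G$ also wins it, by combining a winning strategy for $G$ with the oldest-path strategy. Indeed, if the least recurring color $e$ is unfavorable to a player, that player owns token $e+1$. By Lemma 6, the word is then unfavorable to that player too. Since $G$ is determined, both games have the same winner.

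To obtain a controller, follow a positional winning strategy of the parity game and simulate the opponent's placements by the oldest-path strategy. The least recurring color is even, so the word satisfies $\varphi$ by Lemma 6. The simulation needs only the order of the candidate vertices by the length of their longest lift. This order can be stored and updated by a circuit of polynomial size.

For (c), play two token games alongside $G$. The system is the opponent for $\alpha$ and the proponent for $\gamma$. It wins if the least recurring color for $\alpha$ is odd or the one for $\gamma$ is even. Lemma 6 again shows that the winner is preserved. The winning condition is a Muller condition on $d(\alpha)+d(\gamma)+2$ colors, and latest appearance records turn it into a parity condition. ∎

## 5 Large Chains Make Synthesis Hard

Let $\varphi'$ be a copy of $\varphi$ over fresh propositions. In a game with objective $\varphi\to\varphi'$, each edge supplies one letter to the *assumption copy* and one to the *guarantee copy*.

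We say that $\varphi$ *encodes $k$ variables at scale $m$* if there is an arena of size $(m+k)^{O(1)}$, with some edges marked by 3-clauses over $X_1,\dots,X_k$, that has the following property. For every nonempty 3-CNF $\Psi$, delete the edges marked by clauses outside $\Psi$. Then the environment wins the game $\varphi\to\varphi'$ exactly when $\Psi$ is satisfiable. The case $k=0$ is vacuous. All constants in this section's size bounds are independent of $\varphi$.

We use the Sauer–Shelah lemma [21]: a family of subsets of an $m$-element set that shatters no set of more than $k$ elements has at most $(m+1)^k$ members.

### Many suffix languages

**Lemma 8.** *There is a $k$ with $\log|\mathcal R|=O(n(k+1))$ such that $\varphi$ encodes $k$ variables at scale $2^n$.*

*Proof.* Take a largest set of types shattered by $\{R(v)\mid v\ne\varepsilon\}$. If it has at most two elements, take $k=0$. Otherwise write it as $\{z^+,z^-,z_1,\dots,z_k\}$. The Sauer–Shelah lemma gives the bound on $|\mathcal R|$.

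The environment spells a nonempty word $v$ on both copies. Along with it, it supplies two sequences of types that obey $t=a\cdot t'$ at each letter $a$. The first starts in a type containing $\varphi$, and the second in a type omitting $\varphi$. It may stop only when they are at $z^+$ and $z^-$, respectively. So it can stop after exactly those $v$ with $z^+\in R(v)$ and $z^-\notin R(v)$. If it never stops, the copies read the same word and the system wins.

When the environment stops, the system picks a clause. The environment then picks a literal of that clause. The two copies continue with fixed ultimately periodic words, given by (T1).

- For $X_a$, the assumption continues with type $z_a$ and the guarantee with type $z^-$. The environment wins exactly when $z_a\in R(v)$.
- For $\neg X_a$, the assumption continues with type $z^+$ and the guarantee with type $z_a$. The environment wins exactly when $z_a\notin R(v)$.

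Thus $v$ acts as a truth assignment, and shattering makes every assignment available. ∎

### A chain of stable loops

A formula can have few suffix languages and still have a large chain. The remaining information then concerns only infinite behavior, so it has to be tested again and again. The arena must remain much smaller than the automata being tested. We therefore use nondeterministic presentations of the levels.

Assume $d\ge1$, and put $m=|\mathcal R|\,2^{nd}$. Let $\mathcal B_0$ be the set of components of $\mathcal R$. To obtain $\mathcal B_l$, take the $l$-fair components of the graphs $B\times T$ with $B\in\mathcal B_{l-1}$, and keep one for each maximal trace set over $\mathcal R$. The members of $\mathcal B_l$ are components of $\mathcal R\times T^l$ with pairwise incomparable trace sets. By Lemmas 1 and 2, they together have language $L_l$. They have at most $m$ vertices in total, and $\mathcal B_{d+1}$ is empty.

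Choose $i$ such that $\mathcal A^i$ has $N$ states. Determinize every member of $\mathcal B_i$ as in Section 3. Let $B_i$ be a member whose determinization is largest, with vertex $b_i$ and stable loop $g_i$. Let $b_i$ lie over $R=R(u)$, where $|u|\le m$.

For $l=i,\dots,1$, we choose $B_{l-1}$, $b_{l-1}$ and $g_{l-1}$ as follows. The word $ug_l^\omega$ is in $L_l\subseteq L_{l-1}$. So some vertex $b_{l-1}$ over $R$, in some $B_{l-1}\in\mathcal B_{l-1}$, reads $g_l$. By Lemma 3(b), $g_l$ is a loop at $b_{l-1}$. Take a stable loop $h$ at $b_{l-1}$ from Lemma 3, and put $g_{l-1}=hg_l$. This loop is stable. All these loops have length $m^{O(1)}$.

Let $S_l=b_lg_l\subseteq B_l$, and define

$$\sigma_l(x)=(S_0x,\dots,S_lx),\qquad\Lambda_l=\{x\mid\sigma_l(x)=\sigma_l(\varepsilon)\}.$$

The sets $\Lambda_0\supseteq\dots\supseteq\Lambda_i$ are closed under concatenation, and $\Lambda_0$ consists of the loops at $R$.

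**Lemma 9.** *Let $1\le l\le i$.*

*(a) $g_l\in\Lambda_l$.*

*(b) Among the vertices over $R$ in members of $\mathcal B_l$, only $b_l$ reads $g_l$.*

*(c) If $b_l\in S_lx$, then $xg_l\in\Lambda_l$. If $x\in\Lambda_0$ and $b_l\notin S_lx$, then $S_lxg_l=\emptyset$.*

*(d) $(R,g_l)$ is not a trace of any member of $\mathcal B_{l+1}$.*

*Proof.* By (1), words related by $\equiv$ act identically on subsets of a component. For $l'\le l$, the word $g_{l'}$ ends with $g_l$, and $g_lg_l\equiv g_l$. This proves (a).

Part (b) follows from Lemma 3(b,c) and the incomparability of trace sets.

If $b_l\in S_lx$, then $g_lx$ is a loop at $b_l$, so $g_lg_lxg_l\equiv g_l$. Using (a), we get $\sigma_l(xg_l)=\sigma_l(g_lg_lxg_l)=\sigma_l(\varepsilon)$. The second half of (c) follows from (b).

Suppose (d) fails for $B'\in\mathcal B_{l+1}$. Then $\mathrm{Tr}(B_l)\subseteq\mathrm{Tr}(B')$ by Lemma 3(b). A generic path of $B'$ lies in $L_l$, so $\mathrm{Tr}(B')$ is contained in the trace set of a member of $\mathcal B_l$. Incomparability gives $\mathrm{Tr}(B')=\mathrm{Tr}(B_l)$.

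Put $Y=L(B_l)=L(B')$. Generic paths of $B_l$ and $B'$ have opposite parities. So whenever $Y\subseteq L_e$, one of them lies in $L_{e+1}$, and Lemma 1(b) gives $Y\subseteq L_{e+1}$. The nonempty set $Y$ is thus contained in every level, a contradiction. ∎

### Blocks

For $e<i$, an *$e$-block* is a word $\beta\in\Lambda_e\cap\Lambda_0g_{e+1}$ with $S_{e+1}\beta=\emptyset$. An *$i$-block* is a word in $\Lambda_i\cap\Lambda_0g_i$. By Lemma 9(a,d), every word of $\Lambda_lg_l$ with $l\geq1$ is an $l$-block.

**Lemma 10.** *If each $\beta_t$ is an $e_t$-block, then $u\beta_1\beta_2\dots$ has natural color $e=\liminf e_t$.*

*Proof.* Almost all blocks are in $\Lambda_e$. So $S_e$ reads all finite prefixes of some tail, and the word is in $L_e$ by König's lemma.

If $e=i$, the trace $(R,g_i)$ occurs infinitely often. By Lemma 9(d), the word is not in $L_{i+1}$.

If $e<i$, consider two successive late $e$-blocks $\beta$ and $\beta'$. They are separated by a word $x\in\Lambda_{e+1}$. As $\beta\in\Lambda_0g_{e+1}$, the trace $(R,g_{e+1}x\beta')$ occurs there. By Lemma 9(b), a path with this trace in a member of $\mathcal B_{e+1}$ would start at $b_{e+1}$. It would be in $S_{e+1}$ after $g_{e+1}x$, and then could not read $\beta'$. This happens infinitely often, so the word is not in $L_{e+1}$. ∎

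### Questions and tests

Choose a vertex $c\in B_i$ that belongs to as many vertices of $\mathrm{Det}(B_i)$ as possible, say $p$ of them. Lemma 7 and the minimality of $\mathcal A^i$ give $N\le m+m^2p$.

Call a nonempty word $v$ *admissible* if $c\in S_iv$. Since $S_ig_iv=S_iv$, admissible words realize all $p$ sets. They all have the same value of $\sigma_0$.

For $1\le j\le i$ and a value $\pi=(\pi_0,\dots,\pi_{j-1})$ that $\sigma_{j-1}$ takes on admissible words, consider the family

$$\{S_jv\mid v\text{ admissible},\ \sigma_{j-1}(v)=\pi\}.$$

Fix $j$ and $\pi$ for which this family shatters a largest possible set $\{z_1,\dots,z_k\}\subseteq B_j$. Each of the families has at most $(m+1)^k$ members. So $\sigma_i$ takes at most $(m+1)^{ki}$ values on admissible words, and

$$N\le m+m^2(m+1)^{kd}.\tag{2}$$

For $l\le j$, an admissible word $v$ is *honest below $l$* if $\sigma_{l-1}(v)=(\pi_0,\dots,\pi_{l-1})$. It is *honest* if it is honest below $j$. A *question* is a pair $(l,z)$, with $1\le l\le j$ and $z\in B_l$, for which there are words $v^+$ and $v^-$, both honest below $l$, with $z\in S_lv^+$ and $z\notin S_lv^-$. Each pair $(j,z_a)$ is a question.

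For a question $(l,z)$, choose three shortest words:

- $w$ leads from $z$ to $b_l$ in $B_l$;
- $y$ leads from $c$ to $b_i$ in $B_i$;
- $v'$ satisfies $z\in S_lv'$ and $c\in S_iv'$.

The word $v'$ exists because $v^+$ does, and a shortest path in $B_l\times B_i$ gives $|v'|\le m^2$. Define

$$\begin{aligned}
\mathit{test}&=wg_l\cdot v'yg_i\cdot g_l^{\,|g_{l-1}|},\\
\mathit{ctl}_l&=yg_i\cdot v'wg_l\cdot g_l^{\,|g_{l-1}|},\\
\mathit{ctl}_{l-1}&=yg_i\cdot v'wg_l\cdot g_{l-1}^{\,|g_l|}.
\end{aligned}$$

The three words have the same length, which is $m^{O(1)}$. This keeps the two copies in step.

**Lemma 11.** *Let $(l,z)$ be a question and let $v$ be honest below $l$. Then $v\cdot\mathit{test}$ is an $l$-block if $z\in S_lv$, and an $(l-1)$-block otherwise. For $e\in\{l-1,l\}$, the word $v\cdot\mathit{ctl}_e$ is an $e$-block.*

*Proof.* By Lemma 9(c), we have $vyg_i,\ v'yg_i\in\Lambda_i$ and $v'wg_l\in\Lambda_l$. So $v\cdot\mathit{ctl}_l\in\Lambda_lg_l$. If $z\in S_lv$, then also $vwg_l\in\Lambda_l$, and $v\cdot\mathit{test}\in\Lambda_lg_l$. Both words are then $l$-blocks.

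Suppose $z\notin S_lv$. We have $v^+wg_l\in\Lambda_l$ and $\sigma_{l-1}(v)=\sigma_{l-1}(v^+)$. Hence $vwg_l\in\Lambda_{l-1}$, and likewise $vw\in\Lambda_0$. By (1), $z$ is the only vertex over $Rv$ from which $w$ leads to $b_l$. So $b_l\notin S_lvw$, and Lemma 9(c) gives $S_lvwg_l=\emptyset$. Thus $v\cdot\mathit{test}$ is an $(l-1)$-block.

Finally, $v\cdot\mathit{ctl}_{l-1}$ lies in $\Lambda_{l-1}\cap\Lambda_0g_l$. It remains to show that $S_l$ does not read it. By the previous paragraph applied to $v^-$, and by Lemma 9(b), the pair $(R,g_lv^-wg_l)$ is a trace of $B_{l-1}$ but not of $B_l$. By Lemma 3(b), $(R,g_{l-1})$ is therefore not a trace of $B_l$. This proves the claim. ∎

### The reduction

The arena can enforce admissibility, but it is too small to enforce honesty. We let the system challenge dishonest words instead.

**Lemma 12.** *The formula $\varphi$ encodes $k$ variables at scale $m$, where $k$ satisfies (2).*

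*Proof.* Both copies first read $u$. The game then proceeds in rounds.

1. The environment follows a nonempty path of $B_i$ from $S_i$ to $c$ and declares it finished. Both copies read its label $v$.
2. The system picks either a clause or a question $(l,z)$ with $l<j$.
   - If it picks a question, the environment is committed to the claim that $z\in S_lv$ holds exactly when $z\in\pi_l$.
   - If it picks a clause, the environment picks a literal of it, say over $X_a$. The question is then $(l,z)=(j,z_a)$. The claim is $z\in S_lv$ for a positive literal and $z\notin S_lv$ for a negative one.
3. Let $e=l$ if the claim asserts $z\in S_lv$, and $e=l-1$ otherwise. Let $e'$ be the other element of $\{l-1,l\}$. If $e$ is even, the assumption reads $\mathit{test}$ and the guarantee reads $\mathit{ctl}_{e'}$. If $e$ is odd, the guarantee reads $\mathit{test}$ and the assumption reads $\mathit{ctl}_{e'}$.

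The arena has size $(m+k)^{O(1)}$. When $v$ is honest below $l$, Lemma 11 determines the outcome of the round:

| Claim | Block of the assumption | Block of the guarantee |
|---|---|---|
| true | even index | odd index |
| false | index $e'$ | index $e'$ |

Suppose that $\Psi$ is satisfiable. By shattering, some honest $v$ has $z_a\in S_jv$ exactly for the true variables of a satisfying assignment. The environment always plays this $v$ and picks true literals. All its claims are true. By Lemma 10, the assumption word has an even natural color and the guarantee word has an odd one. So the environment wins.

Suppose that $\Psi$ is unsatisfiable. The system plays as follows.

- If $v$ is honest, it picks a clause that is falsified by the assignment $X_a:=[z_a\in S_jv]$. Every literal then gives a false claim.
- Otherwise it takes the least $l$ with $S_lv\ne\pi_l$ and a vertex $z$ in the symmetric difference. Here $1\le l<j$, and $v$ is honest below $l$. The pair $(l,z)$ is a question, as witnessed by $v$ and any honest word. The associated claim is false.

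In every round, both copies thus receive blocks of the same index. If there are infinitely many rounds, the two words have the same natural color by Lemma 10. If the environment stays in step 1 forever, both copies read the same suffix from the same suffix language $R$. In both cases $\varphi$ and $\varphi'$ have the same truth value, so the system wins. ∎

### The classification

We use the following assumption. It follows from the non-uniform, almost-everywhere form of the exponential time hypothesis [15].

> **(H)** For some $\epsilon>0$ and all sufficiently large $k$, satisfiability of 3-CNFs over $k$ variables has no Boolean circuits of size $2^{k^\epsilon}$.

A *fragment* is any set of LTL formulas that is closed under injective renaming of propositions. It need not be defined by a grammar, or even be decidable.

**Theorem 2.** *Assume (H). Let $\mathcal C$ be a fragment in which $d(\varphi)$ is polynomially bounded in $|\varphi|$. Consider games $G$ with objectives $\alpha\to\gamma$, where $\alpha,\gamma\in\mathcal C$, and put $s=|\alpha|+|\gamma|$. The following are equivalent.*

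1. *$N(\varphi)\le2^{\mathrm{poly}(|\varphi|)}$ for $\varphi\in\mathcal C$.*
2. *The algorithm of Theorem 1(c) solves these games in time $2^{\mathrm{poly}(s)}\cdot|G|^{O(1)}$.*
3. *Some algorithm solves these games in time $2^{\mathrm{poly}(s+\log|G|)}$.*

*Only the implication from 3 to 1 uses (H).*

*Proof.* Lemma 5 and Theorem 1(c) show that 1 implies 2. Clearly 2 implies 3.

Assume 3, and let $\varphi\in\mathcal C$ encode $k$ variables at scale $m$. Hardwire $\varphi$ and the arena into a circuit that deletes the edges of absent clauses and then simulates the algorithm. This circuit decides 3-SAT over $k$ variables and has size $2^{\mathrm{poly}(n+\log m+\log k)}$. By (H),

$$k\le\mathrm{poly}(n+\log m),$$

where the polynomial depends only on the algorithm and on (H).

Applied to Lemma 8, this gives $\log|\mathcal R|\le\mathrm{poly}(n)$. As $d\le\mathrm{poly}(n)$, the scale $m=|\mathcal R|2^{nd}$ satisfies $\log m\le\mathrm{poly}(n)$. Applied to Lemma 12, it then gives $k\le\mathrm{poly}(n)$. Inequality (2) yields $N\le2^{\mathrm{poly}(n)}$. ∎

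## 6 Deterministic Automata Do Not Draw the Line

We now give a tractable fragment that no method based on constructing deterministic parity automata handles in singly exponential time.

Let $M=2^k$, and use the propositions $y,a_1,\dots,a_k,b_1,\dots,b_k$. The bits $a_j$ and $b_j$ encode numbers $a,b<M$. A letter without $y$ is an *entry* $a\mapsto b$ with key $a$ and value $b$. A letter with $y$ is an *announcement* $\langle a\rangle$.

A *round* is a maximal sequence of entries followed by an announcement. It is *correct* if it has an entry whose key is the announced number, and the value of every such entry is the number announced in the next round. Our language consists of the words with finitely many announcements or finitely many incorrect rounds. To define it in LTL, put

$$A_j=\neg y\,\mathsf U\,(y\wedge a_j),\qquad A_j'=\neg y\,\mathsf U\,(y\wedge\mathsf XA_j),\qquad \mathit{sel}=\neg y\wedge\bigwedge_j(a_j\leftrightarrow A_j),$$

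$$\varphi_k=\mathsf{FG}\neg y\ \vee\ \mathsf{FG}\Big(\big(y\to\mathsf X(\neg y\,\mathsf U\,\mathit{sel})\big)\wedge\big(\mathit{sel}\to\bigwedge_j(b_j\leftrightarrow A'_j)\big)\Big).$$

**Theorem 3.** *For $k\geq1$, the formula $\varphi_k$ has size $O(k)$, with $d=2$ and $N=O(4^k)$. Every deterministic parity automaton for it has at least $2^{2^{k-2}-k-1}$ states.*

*Proof.* The language $L$ is prefix independent, so $|\mathcal R|=1$. Define a deterministic graph $F$ as follows.

- A vertex $a$ ignores entries with other keys, and moves to $(a,b)$ on $a\mapsto b$.
- A vertex $(a,b)$ ignores $a\mapsto b$ and entries with other keys, and moves to $b$ on $\langle a\rangle$.
- One further vertex loops on all entries.

Then $L(F)=L$. Injecting pairs of announcements takes any word out of $L$, so $L_1=\Sigma^\omega$ and $L\subseteq L_2$. Generic paths of $2$-fair components lie in $L(F)$, so $L_2=L$ by Lemmas 1 and 2. Hence $L_3=\emptyset$, and Lemma 7 gives $N\le M^2+M+2$.

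Now take a deterministic parity automaton for $L$ with $P$ states, all reachable. Every state has language $L$. For a function $h$ from $\{0,\dots,M-1\}$ to itself, let $[h]$ list the entries $a\mapsto h(a)$ in order. The *outcome* of $h$ at a state $q$ consists of the state reached on $[h]$ and the least color seen. There are at most $P^2|\Sigma|$ outcomes. Suppose, for a contradiction, that $P^2|\Sigma|\le2^{M/2}$.

Write $(q,a)\leadsto(q',a')$ if there are functions $h,h'$ with the same outcome at $q$ such that $h(a)=a'\ne h'(a)$ and $[h]\langle a\rangle$ leads from $q$ to $q'$. There is no infinite $\leadsto$-path. Indeed, its functions $h$ would give a word with only correct rounds, and its functions $h'$ a word with only incorrect rounds. The runs on these words would have the same least recurring color.

Let $U_q^t$ be the set of numbers $a$ such that a $\leadsto$-path of length $t$ starts at $(q,a)$. We show by induction on $t$ that $|U^t_q|\ge M/2$ for all $q$. This is clear for $t=0$.

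Let $\mathcal H$ be a largest class of functions with a common outcome at $q$, so $|\mathcal H|\ge M^M2^{-M/2}$. Take $a\notin U_q^{t+1}$, and let $q'$ be the state reached on $[h]\langle a\rangle$ for $h\in\mathcal H$. The set $\{h(a)\mid h\in\mathcal H\}$ is a singleton or is disjoint from $U^t_{q'}$. In both cases it has at most $M/2$ elements. Therefore

$$|\mathcal H|\le M^M\,2^{-(M-|U_q^{t+1}|)},$$

which gives $|U_q^{t+1}|\ge M/2$.

So there are arbitrarily long $\leadsto$-paths in a finite graph, and hence an infinite one. This contradiction shows $P^2\,2^{2k+1}>2^{M/2}$, and the bound follows. ∎

## 7 Conclusion

We gave an LTL synthesis algorithm whose cost is polynomial in the arena, in the tableau, and in the smallest deterministic parity automaton of the specification. We also showed that, for assume-guarantee specifications with polynomially many colors, the size of the COCOA marks the boundary of singly exponential synthesis. This justifies the choice of representation in [12]: under (H), no other method can make a further such fragment singly exponential, whereas deterministic parity automata miss some tractable ones.

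Theorems 1 and 3 are unconditional, and Theorem 1 holds for all of LTL. Theorem 2 leaves two cases open. One is fragments with superpolynomially many colors. The other is games whose objective is a single formula of the fragment, since our reduction needs one copy as an assumption and another as a guarantee. We have not implemented the algorithm, and its polynomials are not optimized.
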